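\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\JF}{\overrightarrow{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\iv}{^{-1}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that Jones' subgroup of\\ R. Thompson's group $F$ is isomorphic to $F_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golan and Sapir proved that Jones' oriented subgroup $\JF$ of Thompson's group $F$ is a copy of $F_3$ with generators $x_0x_1,x_1x_2,x_2x_3$. We give a short proof of their theorem. Color every dyadic fraction by the parity of its sum of binary digits. The standard dyadic intervals whose ends have different colors form a ternary tree, and $\JF$ is the group of rearrangements of these intervals. The same argument identifies the generalized Jones subgroup $\JF_n$ with $F_{n+1}$. We also recover the description of these subgroups as stabilizers and the fact that they are their own commensurators.
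\end{abstract}

\tableofcontents

\section{Introduction}

Jones \cite{Jo} found a way to construct all knots and links from elements of R.~Thompson's group $F$. His construction passes through a plane graph, the Thompson graph of the element (see Section \ref{s:graph}). The elements whose graph is bipartite give oriented links, and they form a subgroup $\JF$. Its structure was determined by Golan and Sapir \cite{GS}. Let $x_0,x_1,\dots$ be the usual generators of $F$. For $m\ge2$, let $F_m$ be the group of increasing piecewise linear homeomorphisms of $[0,1]$ that have finitely many break points, all in $\mathbb Z[1/m]$, and whose slopes are powers of $m$. Thus $F=F_2$. The purpose of this paper is to give a simpler proof of the main result of \cite{GS}.

\begin{Thm}[Golan--Sapir]\label{t:1}
The group $\JF$ is isomorphic to $F_3$, and $\JF=\langle x_0x_1,x_1x_2,x_2x_3\rangle$. Moreover, $\JF$ is closed under the addition $\oplus$ of Section \ref{ss:gen}, and it lies in every subgroup of $F$ that contains $x_0x_1$ and is closed under $\oplus$.
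\end{Thm}

We start from the following description of $\JF$, which we prove directly from the definition.

\begin{Thm}[Jones; Golan--Sapir]\label{t:2}
An element of $F$ belongs to $\JF$ if and only if it stabilizes the set of dyadic fractions in $[0,1]$ whose sum of binary digits is odd.
\end{Thm}

For completeness we also derive the next statement, by the argument of \cite{GS}.

\begin{Cor}[Golan--Sapir]\label{t:3}
The commensurator of $\JF$ in $F$ is $\JF$.
\end{Cor}

The proof of the isomorphism can be summarized in a few lines. Color the dyadic fractions by the parity of the sum of digits. The midpoint of a standard dyadic interval always differs in color from its left end. So an interval whose ends have the same color splits into two \emph{bichromatic} intervals, that is, intervals whose ends have different colors. A bichromatic interval splits into three bichromatic ones, namely its first half and its last two quarters. Hence the bichromatic intervals form a ternary tree. An element of $\JF$ preserves colors, so after halving its monochromatic pieces it becomes a pair of finite subtrees of this ternary tree. Conversely, every such pair preserves colors, because the colors alternate along both subdivisions.

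The proof in \cite{GS} uses induction on normal forms to find generators of $\JF$. It then applies a presentation of $F_3$ and Brown's theorem that proper quotients of $F_3$ are abelian. The closest proof to ours is that of Ren \cite[Theorem 5.5]{Ren}. Ren inserts carets until the colors alternate, shows by induction that the resulting trees are built from a fixed tree with three leaves, and identifies the group of pairs of such trees with $F_3$ through a presentation. Kodama and Takano \cite{KT} follow a similar scheme for the $p$-colorable subgroups. Our halving of monochromatic pieces is Ren's insertion of carets. Another route is to work with the binary addresses of leaves. One can combine Golan's description of $\JF_n$ by terminal blocks of ones \cite[Section 7]{Go1} with Moura's description of the image of a caret replacement by decoding addresses \cite[Section 5.1]{Mo}. Conjugation by a homeomorphism, which we use in an elementary form, is developed in general by Golan \cite{Go2}, who applies it to the ternary analog of $\JF$.

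Neither the theorems nor the isomorphism itself are new. The simplification consists in defining one infinite ternary tree by the colors of endpoints (Lemma \ref{l:tree}). Its compatibility with $\JF$ is then automatic. There is no need to decompose finite trees or to decode addresses, and we use no normal forms, no presentation of $F_3$ and no information about its quotients.

Section \ref{s:pre} collects standard facts about $F$ and $F_m$, with proofs. Section \ref{s:graph} recalls the Thompson graphs and proves Theorem \ref{t:2}. Theorem \ref{t:1} and Corollary \ref{t:3} are proved in Section \ref{s:main}, and Section \ref{s:n} treats the subgroups $\JF_n$. The bound on the Thompson index of a link in \cite[Section 6]{GS} is independent of these results and is not considered here.

\section{Preliminaries on $F$ and $F_m$}\label{s:pre}

\subsection{$F_m$ as a group of rearrangements}

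We compose maps from left to right. A \emph{subdivision} is a finite collection of closed intervals $[a_j,a_{j+1}]$, called its \emph{pieces}, where $0=a_0<\dots<a_{k+1}=1$. The pieces are numbered $0,\dots,k$. If $P$ and $Q$ have equally many pieces, the \emph{rearrangement} $P\to Q$ is the increasing homeomorphism that maps each piece of $P$ affinely onto the piece of $Q$ with the same number.

A \emph{standard $m$-adic interval} is a subinterval $[c/m^l,(c+1)/m^l]$ of $[0,1]$, where $c,l\ge0$ are integers. The group $F_m$ consists of the rearrangements between subdivisions into standard $m$-adic intervals \cite{Br,CFP}. Indeed, these rearrangements lie in $F_m$. Conversely, every affine piece of $g\in F_m$ has the form $t\mapsto m^et+d$ with $d\in\mathbb Z[1/m]$. So for large $l$, the map $g$ takes each standard interval of length $m^{-l}$ affinely onto a standard interval. A subdivision into standard dyadic intervals is called \emph{dyadic}.

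It is well known that cutting into equal parts is not essential here. Fix positive proportions $\lambda_0:\dots:\lambda_{m-1}$. Define intervals $I_w$, indexed by words in the letters $0,\dots,m-1$, by setting $I_\varnothing=[0,1]$ and cutting each $I_w$ into $I_{w0},\dots,I_{w(m-1)}$, from left to right, in these proportions. Any two of these intervals are nested or have disjoint interiors. Hence every subdivision whose pieces are among the $I_w$ is obtained from $[0,1]$ by finitely many such cuts: cut, from the top down, each $I_w$ that properly contains a piece.

\begin{lemma}\label{l:conj}
The rearrangements between subdivisions whose pieces are among the $I_w$ form a group, which is conjugate to $F_m$ by an increasing homeomorphism of $[0,1]$.
\end{lemma}

\begin{proof}
Let $J_w$ be the intervals given by equal proportions; these are the standard $m$-adic intervals. For each $l$, match in increasing order the endpoints of the $J_w$ with those of the $I_w$, where $w$ runs over the words of length $l$. These matchings are compatible, and they give an increasing bijection between two dense subsets of $[0,1]$. It extends to a homeomorphism $h$ with $h(J_w)=I_w$ for all $w$.

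Let $\alpha\colon J_u\to J_v$ and $\beta\colon I_u\to I_v$ be the increasing affine bijections. Affine maps preserve proportions, so $\alpha(J_{uw})=J_{vw}$ and $\beta(I_{uw})=I_{vw}$ for all $w$. Thus $h\iv\alpha h$ and $\beta$ agree on the endpoints of all $I_{uw}$, and hence on $I_u$. It follows that $h\iv F_mh$ is the set of rearrangements in the statement.
\end{proof}

\subsection{The generators of $F$ and addition}\label{ss:gen}

The \emph{sum} of $f,g\in F$ is defined by
\[
(f\oplus g)\Big(\frac t2\Big)=\frac{f(t)}2,\qquad
(f\oplus g)\Big(\frac{1+t}2\Big)=\frac{1+g(t)}2\qquad(0\le t\le1).
\]
For $i\ge0$ put $K_i=[1-2^{-i},1-2^{-i-1}]$. The generator $x_i$ is the identity to the left of $K_i$, maps the two halves of $K_i$ affinely onto $K_i$ and $K_{i+1}$, and equals $t\mapsto(1+t)/2$ to the right of $K_i$. Let $\1$ be the identity of $F$. The map $g\mapsto\1\oplus g$ is a homomorphism, and the description of $x_i$ gives
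\begin{equation}\label{e:rel}
\1\oplus x_i=x_{i+1},\qquad x_j\iv x_ix_j=x_{i+1}\quad(j<i).
\end{equation}

Let $R_k$ be the subdivision with pieces $K_0,\dots,K_{k-1},[1-2^{-k},1]$. For a dyadic subdivision $P$ with $k+1$ pieces, denote the rearrangement $P\to R_k$ by $p(P)$. Then the rearrangement $P\to Q$ is $p(P)p(Q)\iv$.

\begin{lemma}\label{l:halve}
Let $P$ be a dyadic subdivision with pieces numbered $0,\dots,k$, and let $P'$ be obtained by halving piece number $i$. Then $p(P')=p(P)x_i$ if $i<k$, and $p(P')=p(P)$ if $i=k$.
\end{lemma}

\begin{proof}
The element $p(P)$ is the rearrangement $P'\to R'$, where $R'$ is $R_k$ with piece number $i$ halved. If $i=k$, then $R'=R_{k+1}$. If $i<k$, then $R'\to R_{k+1}$ is $x_i$.
\end{proof}

\section{The Thompson graphs and sums of digits}\label{s:graph}

\subsection{The definition of the graphs}

Write $g\in F$ as a rearrangement $P\to Q$ of dyadic subdivisions with division points $a_0<\dots<a_{k+1}$ and $b_0<\dots<b_{k+1}$. The halvings that produce $P$ and $Q$ from $[0,1]$ are recorded by two binary trees. Their vertices are intervals, and their leaves are the pieces. This pair of trees is a \emph{tree diagram} of $g$. The one with the fewest leaves is the \emph{reduced} diagram.

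Jones draws the two trees above and below a line containing their common leaves. He puts a vertex $j$ immediately to the left of leaf number $j$, and he draws one edge across every left edge of each tree. If a left child has the leaves $i,\dots,j-1$ below it, the corresponding edge joins $i$ and $j$. In terms of intervals, the definition therefore reads as follows.

\begin{definition}[\cite{Jo}, see also {\cite[Section 3]{GS}}]
The \emph{Thompson graph} $T(P,Q)$ has vertices $0,\dots,k$. It has an \emph{upper edge} from $i$ to $j$ whenever $[a_i,a_j]$ is the left half of an interval halved in the construction of $P$. The \emph{lower edges} are defined in the same way from $Q$. \emph{Jones' subgroup} $\JF$ consists of the elements of $F$ whose reduced diagram has a bipartite Thompson graph.
\end{definition}

Each $a_j$ with $1\le j\le k$ is the midpoint of exactly one halved interval. So exactly one upper edge enters $j$, and it comes from a smaller vertex. Thus the upper edges form a spanning tree rooted at $0$, and so do the lower edges.

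\begin{definition}[{\cite[Section 5]{GS}}]
Let $n\ge1$. The pair $(P,Q)$ is \emph{$n$-good} if, for every vertex $j$, the paths from $0$ to $j$ in the upper and in the lower spanning tree have the same length modulo $n$. The set of elements of $F$ with an $n$-good reduced diagram is denoted by $\JF_n$.
\end{definition}

Once the color of the root is fixed, the only proper $2$-coloring of a tree is by the parity of the distance from the root. So $T(P,Q)$ is bipartite exactly when $(P,Q)$ is $2$-good, and $\JF=\JF_2$.

\subsection{$\protect\JF$ as a stabilizer}

Let $D=\mathbb Z[1/2]\cap[0,1]$, and let $s(t)$ be the sum of digits in the finite binary expansion of $t\in D$. In particular, $s(0)=0$ and $s(1)=1$. If $[a,b]$ is a standard dyadic interval of length $2^{-l}$, then the digits of $a+(b-a)t$ are the first $l$ digits of $a$ followed by those of $t$. Hence
\begin{equation}\label{e:s}
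s\big(a+(b-a)t\big)=s(a)+s(t)\qquad(t\in D,\ t<1).
\end{equation}
Taking $t=1/2$, we get
\begin{equation}\label{e:mid}
s\Big(\frac{a+b}2\Big)=s(a)+1.
\end{equation}

\begin{lemma}\label{l:sum}
Let $g$ be the rearrangement $P\to Q$ as above, not necessarily reduced. The following are equivalent.
\begin{enumerate}
\item[(1)] The pair $(P,Q)$ is $n$-good.
\item[(2)] $s(a_j)\equiv s(b_j)\pmod n$ for $j=0,\dots,k$.
\item[(3)] $s(g(t))\equiv s(t)\pmod n$ for all $t\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:mid}, an upper edge from $i$ to $j$ satisfies $s(a_j)=s(a_i)+1$. So the upper path from $0$ to $j$ has length $s(a_j)$, as observed in \cite[Section 4.3]{GS}. Likewise the lower path has length $s(b_j)$. Thus (1) and (2) are equivalent. Since $g(a_j)=b_j$, (3) implies (2). Finally, $g$ fixes $1$ and takes $a_j+(a_{j+1}-a_j)t$ to $b_j+(b_{j+1}-b_j)t$ for $0\le t<1$. So (2) implies (3) by \eqref{e:s}.
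\end{proof}

\begin{corollary}\label{c:stab}
The set $\JF_n$ consists of the elements of $F$ that preserve $s$ modulo $n$. It is a subgroup of $F$, and it is closed under addition.
\end{corollary}

\begin{proof}
Lemma \ref{l:sum} gives the first statement. Since $F$ permutes $D$, it follows that $\JF_n$ is a subgroup. It is closed under addition because $s(t/2)=s(t)$ and $s((1+t)/2)=1+s(t)$ for $t\in D$, $t<1$.
\end{proof}

For $n=2$ this proves Theorem \ref{t:2}.

\section{The structure of Jones' subgroup $\protect\JF$}\label{s:main}

\subsection{The ternary tree of bichromatic intervals}

The \emph{color} of $t\in D$ is $s(t)$ modulo $2$. A standard dyadic interval is \emph{bichromatic} if its ends have different colors, and \emph{monochromatic} otherwise. By \eqref{e:mid}, its midpoint and its left end have different colors. Therefore:
\begin{enumerate}
\item[(M)] both halves of a monochromatic interval are bichromatic;
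\item[(B)] the left half of a bichromatic interval is bichromatic, and its right half is monochromatic.
\end{enumerate}
In this section, $I_w$ are the intervals defined by $m=3$ and the proportions $2:1:1$.

\begin{lemma}\label{l:tree}
The bichromatic intervals are exactly the intervals $I_w$.
\end{lemma}

\begin{proof}
The interval $[0,1]$ is bichromatic, so by (B) and (M) all $I_w$ are bichromatic. Let $I$ be bichromatic, and let $I_w$ be the smallest of these intervals containing $I$. Then $I$ lies in none of $I_{w0},I_{w1},I_{w2}$. Being a standard dyadic interval, it is either $I_w$ or the right half of $I_w$. The latter is monochromatic, so $I=I_w$.
\end{proof}

\subsection{The isomorphism with $F_3$}

\begin{lemma}\label{l:main}
The group $\JF$ consists of the rearrangements between subdivisions into bichromatic intervals.
\end{lemma}

\begin{proof}
Along a subdivision into bichromatic intervals the colors alternate, so its $j$-th division point has color $j$ modulo $2$. Hence a rearrangement between two such subdivisions satisfies condition (2) of Lemma \ref{l:sum}, and lies in $\JF$.

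Conversely, write $g\in\JF$ as a rearrangement $P\to Q$ of dyadic subdivisions. Since $g$ preserves colors, it matches the monochromatic pieces of $P$ with those of $Q$. Halving all of these pieces does not change the rearrangement, and by (M) it makes every piece bichromatic.
\end{proof}

By Lemmas \ref{l:tree} and \ref{l:main}, $\JF$ is the group of Lemma \ref{l:conj} for the proportions $2:1:1$. Hence $\JF$ is isomorphic to $F_3$.

\begin{remark}
The conjugating homeomorphism $h$ replaces the ternary digits $0,1,2$ of a number by the binary blocks $0,10,11$. So the isomorphism is the caret replacement of \cite[Section 5.3]{GS} and \cite{Ren}; see also \cite{BCS}.
\end{remark}

\subsection{The generators of $\protect\JF$}

Put $y_i=x_ix_{i+1}$. The next lemma completes the proof of Theorem \ref{t:1}.

\begin{lemma}\label{l:gen}
We have $\JF=\langle y_0,y_1,y_2\rangle=H$, where $H$ is the smallest subgroup of $F$ that contains $y_0$ and is closed under addition.
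\end{lemma}

\begin{proof}
To cut piece number $i$ of a subdivision $P$ in the proportions $2:1:1$, we halve piece number $i$ and then piece number $i+1$. By Lemma \ref{l:halve}, this multiplies $p(P)$ on the right by $y_i$, or by $\1$ if the piece was the last one. So $p(P)$ is a product of elements $y_i$ whenever the pieces of $P$ are among the $I_w$. By Lemmas \ref{l:tree} and \ref{l:main}, every element of $\JF$ is $p(P)p(Q)\iv$ for two such subdivisions. Also $y_{i+1}=\1\oplus y_i$ by \eqref{e:rel}. Thus
\[
\JF\le\langle y_0,y_1,y_2,\dots\rangle\le H.
\]
The element $y_0$ is the rearrangement taking the division points $0,\frac14,\frac38,\frac12,1$ to $0,\frac12,\frac34,\frac78,1$. The sums of digits are $0,1,2,1,1$ and $0,1,2,3,1$, so $y_0\in\JF$. By Corollary \ref{c:stab}, $H\le\JF$, and the three groups coincide. Finally, \eqref{e:rel} gives $y_0\iv y_iy_0=y_{i+2}$ for $i\ge1$, so $y_0,y_1,y_2$ suffice as generators.
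\end{proof}

\subsection{The commensurator of $\protect\JF$}

\begin{proof}[Proof of Corollary \ref{t:3}]
Let $f\in F$ be such that $\JF\cap f\JF f\iv$ has finite index in $\JF$. We must show that $f\in\JF$. Put $c=y_0\iv$. Some positive power of $c$ lies in $f\JF f\iv$, so $f\iv c^Nf\in\JF$ for arbitrarily large $N$.

Let $t\in D$, $t<1$. Since $y_0$ moves every point of $(0,1)$ to the right, $c^N(t)$ tends to $0$. Near $0$ the map $f$ is multiplication by a power of $2$, which preserves $s$. The element $f\iv c^Nf$ takes $f(t)$ to $f(c^N(t))$. So for a suitable large $N$,
\[
s(f(t))\equiv s\big(f(c^N(t))\big)=s(c^N(t))\equiv s(t)\pmod2.
\]
By Corollary \ref{c:stab}, $f\in\JF$.
\end{proof}

\section{The subgroups $\protect\JF_n$}\label{s:n}

We now prove the general form of these results, obtained in \cite[Section 5]{GS}.

\begin{theorem}[Golan--Sapir]
Let $n\ge1$ and $y_i=x_ix_{i+1}\cdots x_{i+n-1}$.
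\begin{enumerate}
\item[(1)] $\JF_n$ is the intersection of the stabilizers in $F$ of the sets $\{t\in D: s(t)\equiv i \pmod n\}$, $0\le i<n$.
\item[(2)] $\JF_n$ is isomorphic to $F_{n+1}$.
\item[(3)] $\JF_n=\langle y_0,\dots,y_n\rangle$, and this is the smallest subgroup of $F$ that contains $y_0$ and is closed under addition.
\item[(4)] $\JF_n$ is its own commensurator in $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
All congruences are modulo $n$. Part (1) is contained in Corollary \ref{c:stab}.

(2) For a standard dyadic interval $I=[a,b]$, put $\delta(I)=s(b)-s(a)$. Call $I$ \emph{admissible} if $\delta(I)\equiv1$. By \eqref{e:mid}, the values of $\delta$ on the two halves of $I$ are $1$ and $\delta(I)-1$. For $d\ge0$, the \emph{$d$-fold cut} of $I$ is obtained by halving the rightmost piece $d$ times in succession, starting with $I$ itself. The values of $\delta$ on its $d+1$ pieces are
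\begin{equation}\label{e:cut}
1,\ \dots,\ 1,\ \delta(I)-d.
\end{equation}

Define $I_w$ with $m=n+1$ and the proportions of the $n$-fold cut. Since $[0,1]$ is admissible, \eqref{e:cut} shows that all $I_w$ are admissible. Conversely, let $I$ be admissible, and let $I_w$ be the smallest of these intervals containing it. Then $I$ lies in no piece of the $n$-fold cut of $I_w$. So it is the last piece of the $d$-fold cut of $I_w$ for some $0\le d<n$. Now $1\equiv\delta(I)\equiv1-d$ gives $d=0$ and $I=I_w$. Thus the admissible intervals are exactly the $I_w$.

If all pieces of $P$ and $Q$ are admissible, then $s(a_j)\equiv j\equiv s(b_j)$, so $P\to Q$ lies in $\JF_n$ by Lemma \ref{l:sum}. Conversely, write $g\in\JF_n$ as a rearrangement $P\to Q$ of dyadic subdivisions. For every piece $I$ of $P$ we have $\delta(g(I))\equiv\delta(I)$. Apply the $d$-fold cut to both $I$ and $g(I)$, where $0\le d<n$ and $d\equiv\delta(I)-1$. The rearrangement does not change, and by \eqref{e:cut} all pieces become admissible. So $\JF_n$ is the group of Lemma \ref{l:conj} with $m=n+1$.

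(3) By Lemma \ref{l:halve}, the $n$-fold cut of piece number $i$ multiplies $p(P)$ on the right by $y_i$, or by $\1$ if the piece was the last one. By the proof of (2), it follows that $\JF_n\le\langle y_0,y_1,\dots\rangle$. Since $y_{i+1}=\1\oplus y_i$, this group lies in the smallest subgroup $H$ that contains $y_0$ and is closed under addition.

On the other hand, $y_0$ is the rearrangement $P\to R_{n+1}$, where $P$ is obtained from $R_1$ by the $n$-fold cut of $[0,\frac12]$. The left ends of the pieces have sums of digits $0,1,\dots,n,1$ in $P$, and $0,1,\dots,n,n+1$ in $R_{n+1}$. So $y_0\in\JF_n$, and $H\le\JF_n$ by Corollary \ref{c:stab}. Finally, \eqref{e:rel} gives $y_0\iv y_iy_0=y_{i+n}$ for $i\ge1$, so $y_0,\dots,y_n$ generate $\JF_n$.

(4) The element $y_0\in\JF_n$ moves every point of $(0,1)$ to the right, since $x_0$ does so and no $x_i$ moves a point to the left. Hence the proof of Corollary \ref{t:3} applies word for word, with congruences taken modulo $n$.
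\end{proof}

By Mackey's criterion \cite{Ma}, the representation of a discrete group $G$ on $\ell^2(G/H)$ is irreducible if $H$ is its own commensurator. So, as noted in \cite{GS}, the representations of $F$ on $\ell^2(F/\JF_n)$ are irreducible.

\begin{thebibliography}{99}

\bibitem{Br} K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{BCS} J. Burillo, S. Cleary and M. Stein, \emph{Metrics and embeddings of generalizations of Thompson's group $F$}, Trans. Amer. Math. Soc. 353 (2001), 1677--1689.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{Go1} G. Golan, \emph{On maximal subgroups of Thompson's group $F$}, arXiv:2209.03244.

\bibitem{Go2} G. Golan, \emph{Higman--Thompson groups $F_n$ all the way down}, arXiv:2607.04038.

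\bibitem{GS} G. Golan and M. Sapir, \emph{On Jones' subgroup of R. Thompson group $F$}, J. Algebra 470 (2017), 122--159; arXiv:1501.00724.

\bibitem{Jo} V.~F.~R. Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra 1 (2017), 1--44.

\bibitem{KT} Y. Kodama and A. Takano, \emph{The $p$-colorable subgroup of Thompson's group}, arXiv:2302.10060.

\bibitem{Ma} G.~W. Mackey, \emph{The theory of unitary group representations}, University of Chicago Press, 1976.

\bibitem{Mo} A. Queiroz Moura, \emph{Group-product rigidity and Higman--Thompson reassociation groups}, arXiv:2608.20703.

\bibitem{Ren} Y. Ren, \emph{From skein theory to presentations for Thompson group}, J. Algebra 498 (2018), 178--196; arXiv:1609.04077.

\end{thebibliography}

\end{document}
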